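\documentclass[letterpaper]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}

\title[Universality for Dynamical Partial Exclusion Processes]{Universality and Phase Transitions for Dynamical Partial Exclusion Processes}
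\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study discrete-time partial exclusion processes whose jumps are biased by a general function $g$ of the local height. For the integrable choice $g(k) = (k + \gamma)^{-1}$, Aggarwal showed that the current has scaling exponent $1/4$ and expressed its one-point limit through a Gamma distribution. We determine the domain of attraction of this limit among all biases $g(k) = k^{-1} - \lambda(k) k^{-2}$ with $\lambda$ bounded: it holds if and only if the Ces\`aro means of $\lambda$ tend to $\gamma$. In that case the height function converges, as a process in space and time, to an explicit random hyperbola.

We also show that these models are critical. Slightly stronger biases keep the height of order one, while weaker ones produce every scaling exponent in $(1/4, 1/2]$, with deterministic limit shapes that we identify.
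\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a \emph{dynamical} particle system, the probability of a jump depends on the value of the height function where the jump takes place. Integrable systems of this type were constructed by Borodin \cite{ERSF} and, through fusion, by Aggarwal \cite{DSHSVM}. In the symmetric case both authors found the same unusual behavior. The height at time $T$ is of order $T^{1/4}$, it remains random after rescaling, and its one-point limit is expressed through a Gamma distribution. This is \cite[Theorem 11.2]{ERSF} for the dynamic symmetric simple exclusion process, and \cite[Theorem 7.5]{DSHSVM} for the dynamical partial exclusion process (PEP).

These theorems are derived from contour integral identities, which hold for one particular form of the jump probabilities. The same is true of the Markov dualities found later in \cite{DADHP,GDAEP,ODDVM}. Corwin, Ghosal, and Matetski \cite{SPLDA} proved a Gaussian limit for the very weakly asymmetric dynamic exclusion process, and on a ring they allowed non-integrable rates. Their regime is different from the one in which the exponent $1/4$ appears.

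In this paper we remove integrability from Aggarwal's theorem. We give a necessary and sufficient condition on the jump probabilities for its conclusion to hold, we strengthen that conclusion to a functional limit theorem, and we describe the phases on either side of it.

We first describe the results for a corner growth model in Section \ref{Corner}. The general model is defined in Section \ref{Model}, and the theorems are stated in Section \ref{Results}. Section \ref{Outline} outlines the proofs.

\subsection{Midpoint Corner Growth With a General Bias}
\label{Corner}

The midpoint corner growth model of \cite[Section 1.1]{DSHSVM} evolves a broken line, started from the graph of $2|x|$, whose segments have unit width and slopes in $\{-2, 0, 2\}$. The vertices of the next line are the midpoints of the current segments, with one modification. The midpoint of a horizontal segment at height $k$ is moved up by one with probability $\frac{1}{2}(1 - g(k))$, and down by one otherwise. The choice $g = 0$ is not dynamical, and the integrable choice is $g(k) = (k + \gamma)^{-1}$.

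Our results give the following picture, in which the last term of each expansion is understood up to a factor $1 + o(1)$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
Bias $g(k)$ for large $k$ & Height at the origin & Limit \\ \hline
$\beta k^{-1}$, \ $\beta > 1$ & $1$ & stationary law \\
$k^{-1} - \gamma k^{-2}$, \ $\gamma < 0$ & $1$ & stationary law \\
$k^{-1} - \gamma k^{-2}$, \ $\gamma > 0$ & $T^{1/4}$ & random hyperbola \\
$k^{-1} - c k^{\alpha - 2}$, \ $c > 0$, \ $0 < \alpha < 1$ & $T^{1/(4 - 2\alpha)}$ & deterministic hyperbola \\
$\beta k^{-1}$, \ $\beta < 1$ & $T^{1/2}$ & self-similar shape
\end{tabular}
\end{center}

In the second and third rows, $\gamma$ may be replaced by any bounded sequence with Ces\`aro limit $\gamma$.

\subsection{The General Model}
\label{Model}

Fix $J \in \Z_{>0}$, set $L = J + 1$, and let $\LL_t = t + L\Z$. A \emph{profile} on $\LL_t$ is a function $\zeta : \LL_t \to \Z$ such that $\zeta(y) \equiv y \pmod 2$ and $|\zeta(y + L) - \zeta(y)| \le L$ for all $y$, and $\zeta(y) = |y|$ for all but finitely many $y$. Its \emph{occupation variables} are
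\[
\eta(y) = \tfrac{1}{2} \big( L + \zeta(y) - \zeta(y + L) \big) \in \{0, 1, \ldots, L\}.
\]
Every profile lies above the \emph{wedge} $|y|$ and satisfies $\eta \le \zeta$. A \emph{bias} is a function $g$ on $\Z_{>0}$ with
\[
-\frac{1}{J} < g(k) < \frac{1}{\min\{J, k\}}.
\]
The value $g(0)$ plays no role, and we set it to $0$.

\begin{definition}
\label{model}
The \emph{$(J; g)$-PEP} is the Markov chain of profiles $\zeta_t$ on $\LL_t$ with the following update rule. Given $\zeta_t$, independently for each $y \in \LL_t$, set $\zeta_{t+1}(y + 1) = \zeta_t(y) \pm 1$ with probabilities
\begin{equation}
\label{probabilities}
\pi_+ = \frac{L - \eta}{L} \big( 1 - \eta \, g(\zeta) \big); \qquad \pi_- = \frac{\eta}{L} \big( 1 + (L - \eta) g(\zeta) \big),
\end{equation}
where $\zeta = \zeta_t(y)$ and $\eta = \eta_t(y)$. Unless stated otherwise, $\zeta_0$ is the wedge.
\end{definition}

Both probabilities are positive when $0 < \eta < L$. We extend $\zeta_t(y)$ to real arguments by linear interpolation, first in $y$ and then in $t$. For $J = 1$, the function $\zeta_t(2x)$ is the model of Section \ref{Corner}.

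For $g(k) = (k + \gamma)^{-1}$ we recover the dynamical $(J; \gamma)$-PEP of \cite[Definition 1.3]{DSHSVM}. The site $x$ there corresponds to $y = L(x - 1) - Jt$, the dynamical parameter is $\Upsilon = \gamma + \zeta_t(y)$, and the current is $\mathfrak{h}_t(x) = \frac{1}{2} (\zeta_t(y) - y)$.

\subsection{Asymptotics}
\label{Results}

Given a bias $g$, define the sequence $\lambda$ by
\[
g(k) = \frac{1}{k} - \frac{\lambda(k)}{k^2}.
\]
For $\gamma > 0$, let $\cA = \cA_{\gamma}$ be the continuous nonnegative process with $\cA(0) = 0$ such that, for all $0 = r_0 < r_1 < \cdots < r_k$ and $\theta_1, \ldots, \theta_k \ge 0$,
\begin{equation}
\label{laplace}
\E \exp \Big( - \sum_{i = 1}^k \theta_i \cA(r_i) \Big) = \Bigg( 1 + \sum_{p = 1}^k \ \sum_{0 = i_0 < i_1 < \cdots < i_p \le k} \ \prod_{j = 1}^p \theta_{i_j} \sqrt{\frac{r_{i_j} - r_{i_{j-1}}}{2\pi}} \Bigg)^{-\gamma}.
\end{equation}
Its existence follows from Proposition \ref{conditional} below. In particular, $\cA(r)$ is Gamma distributed with shape $\gamma$ and rate $\sqrt{2\pi / r}$.

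\begin{thm}
\label{main}
Let $J \ge 1$ and $\gamma > 0$, and let $g$ be a bias for which $\lambda$ is bounded. The following are equivalent for the $(J; g)$-PEP.
\begin{enumerate}
\item The means $N^{-1} \sum_{k = 1}^N \lambda(k)$ tend to $\gamma$.
\item The random variable $\frac{1}{4} T^{-1/2} \zeta_T(0)^2$ converges in law to the Gamma distribution with shape $\gamma$ and rate $\sqrt{2\pi / J}$.
\item In law, for the topology of locally uniform convergence in $(s, r) \in \R \times [0, \infty)$,
\begin{equation}
\label{limit}
T^{-1/4} \zeta_{rT} (s T^{1/4}) \longrightarrow \sqrt{s^2 + 4 \cA_{\gamma} (Jr)},
\end{equation}
and all joint moments converge as well.
\end{enumerate}
\end{thm}

In terms of the current, \eqref{limit} states that
\[
T^{-1/4} \mathfrak{h}_{\lfloor rT \rfloor} \Big( \Big\lfloor \frac{JrT}{L} + s T^{1/4} \Big\rfloor \Big) \longrightarrow \sqrt{\frac{L^2 s^2}{4} + \cA(Jr)} - \frac{Ls}{2}.
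\]
Theorem 7.5 of \cite{DSHSVM} follows by taking one point $(s, r)$ and $g(k) = (k + \gamma)^{-1}$ with $\gamma > J + 1$. Theorem \ref{main} also covers $g(k) = (k + \gamma_k)^{-1}$ for a periodic sequence of positive $\gamma_k$ with mean $\gamma$, and for almost every realization of a bounded, positive, ergodic one.

\begin{rem}
The sum in parentheses in \eqref{laplace} equals $\det [ \mathbf{1}_{i = j} + \theta_i K(r_i, r_j) ]$, where $\sqrt{2\pi} K(r, r') = \sqrt{r} - \sqrt{(r - r')_+}$. Indeed, subtracting consecutive columns makes each principal minor of $K$ triangular. So $\cA$ is a permanental process \cite{OPP}. Its kernel is that of a completely asymmetric stable process of index $3/2$ killed at $0$, and belongs to a family studied by Kogan, Marcus, and Rosen \cite{PP}. We will not use this.
\end{rem}

Our second theorem describes the other phases. Below, $\mathrm{B}$ is the Beta function.

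\begin{thm}
\label{phases}
Let $J \ge 1$, let $g$ be a bias, and consider the $(J; g)$-PEP.
\begin{enumerate}
\item Suppose that $\limsup \lambda(k) < 0$, or that $\lambda$ is bounded with a negative Ces\`aro limit. Then the chain $(\zeta_{Lt})_{t \ge 0}$ is positive recurrent, and it converges in law without rescaling.

\item Suppose that $k^{-\alpha} \lambda(k) \to c$, where $c > 0$ and $0 < \alpha < 1$. Set $\kappa = 1 / (4 - 2\alpha)$. Then almost surely, locally uniformly in $(s, r)$,
\[
T^{-\kappa} \zeta_{rT} (s T^{\kappa}) \longrightarrow \sqrt{s^2 + H^2 r^{2\kappa}}, \quad \text{where} \quad H^{2 - \alpha} = c \sqrt{\frac{J}{2\pi}} \, \mathrm{B} \Big( \frac{1}{2}, 1 - \frac{\alpha}{2} \Big) \mathrm{B} \Big( \frac{1}{2}, 1 + \alpha \kappa \Big).
\]

\item Suppose that $k g(k) \to \beta \in (-\infty, 1)$. There is a unique smooth $F_{\beta} : \R \to (0, \infty)$ such that $|F_{\beta}'| \le 1$, the difference $F_{\beta}(x) - |x|$ is nonnegative and bounded, and
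\begin{equation}
\label{ode}
F_{\beta}'' + x F_{\beta}' - F_{\beta} = \beta \, \frac{1 - (F_{\beta}')^2}{F_{\beta}}.
\end{equation}
Almost surely, locally uniformly in $s \in \R$ and $r > 0$,
\[
T^{-1/2} \zeta_{rT} (s T^{1/2}) \longrightarrow \sqrt{Jr} \, F_{\beta} \big( s / \sqrt{Jr} \big).
\]
\end{enumerate}
\end{thm}

\begin{rem}
If $\lambda$ is bounded with Ces\`aro limit $0$, then comparison with $\lambda + \eps$ through Lemma \ref{monotone} gives $T^{-1/4} \zeta_T(0) \to 0$ in probability. We do not determine the order of growth in this boundary case.
\end{rem}

\subsection{Outline}
\label{Outline}

Our starting point is the quadratic observable $Z = (\zeta^2 - y^2) / 4$. Up to a linear term, it is the first of the observables in \cite[Corollary 1.7]{DSHSVM}, which go back to \cite{ERSF}. The idea of treating such an observable as the solution of a discrete stochastic heat equation appears in \cite{SPLDA}. For a general bias this equation has a source term, and most of our work goes into controlling it. We derive the equation in Section \ref{Preliminaries} and deduce tightness in Section \ref{Moments}.

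In Section \ref{Critical} we prove \eqref{limit} under the assumption that the source has the correct time average. On the diffusive scale, the variance of the noise is asymptotically linear in $Z$. This lets us use exponential martingales, as in the theory of superprocesses \cite{IS}, and the resulting log-Laplace equation can be solved explicitly.

In Section \ref{Averaging} we evaluate the time average of the source. At large heights we use a form of local equilibrium (see \cite{SLIS} for the general notion) that keeps track of the height itself. To show that small heights are rarely visited, we combine drift arguments in the manner of Lamperti \cite{CSP} with a downward induction on $\gamma$. The induction rests on the observation that one distant particle effectively raises $\gamma$ by one. The necessity of the Ces\`aro condition then follows from Wiener's Tauberian theorem. Section \ref{Away} proves Theorem \ref{phases}.

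\section{Miscellaneous Preliminaries}
\label{Preliminaries}

This section collects notation and two deterministic bounds (Section \ref{Notation}), a comparison principle (Section \ref{Monotonicity}), and the evolution equations (Section \ref{Heat}).

\subsection{Notation}
\label{Notation}

The large parameter $T$ is an integer, $\cF_t$ is the history up to time $t$, and $\| \cdot \|_m$ is the $L^m$ norm. Constants $C$ do not depend on $T$ and may change between appearances. We write $\phi_v$ for the centered Gaussian density of variance $v$, and set
\[
e_{\rho}(y) = \rho^{-1} e^{-|y| / \rho}; \qquad \langle f, q \rangle = \sum_{y \in \LL_t} f(y) q(y).
\]
With a profile $\zeta$ we associate the following quantities. A subscript $t$ indicates that the profile is $\zeta_t$.

\begin{itemize}
\item The particle and hole counts
\[
h(y) = \frac{\zeta(y) - y}{2} = \sum_{z \ge y} \eta(z); \qquad a(y) = \frac{\zeta(y) + y}{2} = \sum_{z < y} \big( L - \eta(z) \big).
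\]
\item The excess $n = \min\{h, a\} = (\zeta - |y|) / 2$. It is nonincreasing in $|y|$ on each half-line.
\item The observable $Z = ha = n (n + |y|) = (\zeta^2 - y^2) / 4$.
\item The mobility $\chi = \eta (L - \eta) / L$. Terms containing a factor $\chi = 0$ are omitted from sums.
\item The minimal height $\mu = \min \zeta$. Since $\zeta$ is $1$-Lipschitz and $\zeta \ge |y|$, we have $\mu \le \zeta(0) \le 2\mu$.
\end{itemize}

We interpolate $Z$ in the same way as $\zeta$. Then $\zeta = \sqrt{y^2 + 4Z} + O(1)$ at all real arguments.

\begin{lem}
\label{deterministic}
Every profile satisfies
\begin{equation}
\label{chisum}
n \le \mu; \qquad \sum_y \chi \le \mu; \qquad \sum_y \chi \zeta^{\alpha - 1} \le \mu^{\alpha} \quad \text{for } \alpha \in [0, 1].
\end{equation}
Moreover, for any $w \ge 0$ that is a nonincreasing function of $|y|$, and any $\rho \ge 1$ and $y \in \R$,
\begin{align}
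\label{variance1}
\langle \zeta^2 \chi, w \rangle & \le C w(0) + C \langle Z, w \rangle; \\
\label{variance2}
\langle \zeta^2 \chi, e_{\rho}(\cdot - y) \rangle & \le C \big( 1 + y^2 + \langle Z, e_1 \rangle + \langle Z, e_{\rho} \rangle \big).
\end{align}
\end{lem}

\begin{proof}
Let $y_*$ minimize $\zeta$, so that $\mu = h(y_*) + a(y_*)$. For $y \ge y_*$ use $n \le h$ and $\chi \le \eta$, and for $y < y_*$ use $n \le a$ and $\chi \le L - \eta$. This gives the first two bounds in \eqref{chisum}, and the third follows from the second.

Next, $\zeta^2 \chi \le CZ + y^2 \chi$. We have $\chi(y) \le n(y) - n(y + L)$ for $y \ge 0$, and $\chi(y) \le n(y + L) - n(y)$ for $y \le -L$. Summing by parts on each half-line and using the monotonicity of $w$, we obtain
\[
\sum_y w(y) y^2 \chi(y) \le C w(0) + C \sum_y w(y) (|y| + 1) n(y).
\]
Since $n$ is an integer, $(|y| + 1) n \le Z$, and \eqref{variance1} follows. If $\rho \ge |y|$, then $e_{\rho}(\cdot - y) \le 3 e_{\rho}$, so \eqref{variance2} follows from \eqref{variance1}. If $\rho < |y|$, it follows from $\zeta(z) \le |z| + 2\mu$ and $\mu^2 \le C (1 + \langle Z, e_1 \rangle)$.
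\end{proof}

\subsection{Monotonicity}
\label{Monotonicity}

We couple models by attaching an independent uniform variable to each update, and stepping up when it is less than $\pi_+$.

\begin{lem}
\label{monotone}
Let $\zeta$ and $\zeta'$ be coupled models with biases $g$ and $g'$. Suppose that $\zeta_t \le \zeta_t'$ at $y$ and $y + L$, and that $g(k) \ge g'(k)$ if $\zeta_t(y) = \zeta_t'(y) = k$. Then $\zeta_{t+1}(y + 1) \le \zeta_{t+1}'(y + 1)$.
\end{lem}

\begin{proof}
If the heights at $y$ differ, then they differ by at least $2$ and the claim is clear. Otherwise $\eta' \le \eta \le k$. The probability $\pi_+$ is nonincreasing in $g$. It is also nonincreasing in $\eta \le \min\{L, k\}$, as one sees from the first formula in \eqref{probabilities} if $g \ge 0$, and from the second if $g < 0$.
\end{proof}

In particular, lowering the bias or raising the initial profile raises the process. The proof is local, so it does not require the two functions to agree with $|y|$ at infinity.

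At each step only finitely many updates are random. Resolving all of them downward, or all of them upward, gives respectively
\[
\zeta_{t+1}(y + 1) = \max \{ \zeta_t(y) - 1, \zeta_t(y + L) - J \}; \qquad \zeta_{t+1}(y + 1) = \min \{ \zeta_t(y) + 1, \zeta_t(y + L) + J \}.
\]
The first rule improves a bound $\zeta \le \max\{|y|, R\}$ to $\zeta \le \max\{|y|, R - 1\}$. The second increases $\mu$ by one. So from any profile the chain can reach the wedge, and can rise above any given profile. In particular, $(\zeta_{Lt})$ is irreducible and aperiodic on the set of profiles accessible from the wedge.

\subsection{Discrete Heat Equations}
\label{Heat}

For $y \in \LL_t$, define
\[
\cD f_t(y) = f_{t+1}(y + 1) - \frac{J}{L} f_t(y) - \frac{1}{L} f_t(y + L).
\]
Let $\xi_t(y)$ be the indicator of an upward step at $y$, minus $\pi_+$. Given $\cF_t$, these variables are independent and centered with variance $\pi_+ \pi_-$, and $\xi^2 \le 2\chi$. By Burkholder's inequality, for $m \ge 2$ and $\cF_t$-measurable coefficients $b_t(y)$,
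\begin{equation}
\label{burkholder}
\Big\| \sum_{t, y} b_t(y) \xi_t(y) \Big\|_m^2 \le C \sum_t \big\| \langle b_t^2, \chi_t \rangle \big\|_{m/2}.
\end{equation}
Set $\sd(y) = (1 + y / L) \mathbf{1}_{-L < y < 0}$. Then $\sum_{y \in \Z} \sd(y) = J / 2$, so the average of $L \sum_{y \in \LL_t} \sd(y)$ over any $L$ consecutive times is $J / 2$.

\begin{lem}
\label{equations}
With $g = g(\zeta)$, we have
\[
\cD \zeta = -2 \chi g + 2 \xi; \qquad \cD n = \sd - \chi g + \xi; \qquad \cD Z = \chi (1 - \zeta g) + \zeta \xi.
\]
\end{lem}

\begin{proof}
We have $\pi_+ = (L - \eta) / L - \chi g$ and $\pi_- = \eta / L + \chi g$, which gives the first identity. The second follows because $\cD |y| = -2\sd$. An upward step changes $(h, a)$ to $(h, a + 1)$, and a downward step changes it to $(h - 1, a)$. Hence $Z_{t+1}(y + 1) - Z_t(y) = h \pi_+ - a \pi_- + \zeta \xi$. Also $Z_t(y + L) = (h - \eta)(a + L - \eta)$. These two formulas give the third identity.
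\end{proof}

We use these equations in two forms. The \emph{weak form} is
\begin{equation}
\label{weak}
\langle f_{t+1}, \psi_{t+1} \rangle - \langle f_t, \psi_t \rangle = \sum_y \cD f_t(y) \psi_{t+1}(y + 1) + \langle f_t, \cD^* \psi_t \rangle,
\end{equation}
where $\cD^* \psi_t(y) = \frac{J}{L} \psi_{t+1}(y + 1) + \frac{1}{L} \psi_{t+1}(y - J) - \psi_t(y)$. If $\psi_t(y) = \psi(y / N, t / T)$ for a smooth $\psi(s, r)$, and $N^2 \le T$, then $\cD^* \psi = T^{-1} \partial_r \psi + \frac{J}{2} N^{-2} \partial_s^2 \psi + O(N^{-3})$.

Let $p_k$ be the law after $k$ steps of the random walk with increments $-1$ and $J$, taken with probabilities $J / L$ and $1 / L$. The increments have mean $0$ and variance $J$. The \emph{mild form} is
\begin{equation}
\label{mild}
f_t(y) = \sum_z p_t(z - y) f_0(z) + \sum_{u < t} \sum_z p_{t - u - 1}(z + 1 - y) \cD f_u(z).
\end{equation}
For $f = Z$, we denote by $\cS_t(y)$ and $\cM_t(y)$ the contributions to the double sum of the \emph{source} $\chi(1 - \zeta g)$ and of the noise $\zeta \xi$. We will use the standard estimates for the binomial distribution
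\begin{equation}
\label{kernel}
p_k \le C e_{\sqrt{k + 1}}; \qquad \big| p_k(z) - L \phi_{Jk}(z) \big| \le C k^{-1} \quad \text{for } k \ge 1 \text{ and } z \in \LL_{-k}.
\end{equation}

\section{Moment Estimates}
\label{Moments}

In this section we establish compactness in all three growing regimes at once. Fix $\alpha \in [0, 1]$ and set
\[
\kappa = \frac{1}{4 - 2\alpha}; \qquad N = T^{\kappa}, \qquad \text{so that} \quad T^{1/2} N^{\alpha} = N^2 \quad \text{and} \quad T^{1/4} \le N \le T^{1/2}.
\]
We start from the wedge, so $Z = \cS + \cM$. We allow the bias $g_t$ to depend on time, and assume
\begin{equation}
\label{growth}
| 1 - k g_t(k) | \le C k^{-1} ( k^{\alpha} + t^{\alpha \kappa} ).
\end{equation}
By \eqref{chisum}, the source at time $t$ then has total absolute mass at most $C (\mu_t^{\alpha} + t^{\alpha \kappa})$. The case of bounded $\lambda$ corresponds to $\alpha = 0$.

\begin{prop}
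\label{estimates}
Fix $R \ge 1$ and $m \ge 2$. For all $t \le RT$ and $\rho \ge 1$,
\begin{equation}
\label{zbound}
\big\| \langle Z_t, e_{\rho} \rangle \big\|_m \le C N^2.
\end{equation}
Further let $t, t' \le RT$; $|y|, |y'| \le RN$; and $\rho, \rho' \ge 1$. Let $q \le R e_{\rho}(\cdot - y)$ and $q' \le R e_{\rho'}(\cdot - y')$ be probability vectors on $\LL_t$ and $\LL_{t'}$, and set $\delta = T^{-1/2} ( \rho + \rho' + |y - y'| + |t - t'|^{1/2} )$. Then
\begin{align}
\label{mholder}
\big\| \langle \cM_t, q \rangle - \langle \cM_{t'}, q' \rangle \big\|_m & \le C N T^{1/4} \delta^{1/4}; \\
\label{sholder}
\big| \langle \cS_t, q \rangle - \langle \cS_{t'}, q' \rangle \big| & \le C T^{1/2} \delta^{1/2} \Big( N^{\alpha} + \max_{u \le RT} \mu_u^{\alpha} \Big).
\end{align}
\end{prop}

\begin{proof}
Pairing \eqref{mild} with $q$ produces the kernel $q_u(z) = \mathbf{1}_{u < t} \sum_x q(x) p_{t - u - 1}(z + 1 - x)$. Since $e_{\rho} * e_{\rho'} \le C e_{\rho + \rho'}$, the bound \eqref{kernel} gives
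\begin{equation}
\label{qu}
q_u \le C e_{\rho + \sqrt{t - u}} (\cdot - y) \le C (t - u)^{-1/2}.
\end{equation}
Let $Q$ be one plus the supremum of the left side of \eqref{zbound} over $t \le RT$ and $\rho \ge 1$. It is finite. Apply \eqref{qu} with $q = e_{\rho}$ and $y = 0$. We bound the source using $\| \mu_u^2 \|_m \le CQ$, and the noise using \eqref{burkholder} and \eqref{variance2}. This gives
\[
Q \le C T^{1/2} ( Q^{\alpha / 2} + N^{\alpha} ) + C T^{1/4} Q^{1/2}.
\]
Hence $Q \le C N^2$, which is \eqref{zbound}.

Now set $\omega_u = \sup_z | q_u(z) - q_u'(z) |$. We claim that $\sum_u \omega_u \le C T^{1/2} \delta^{1/2}$. If $\delta \ge 1$, this follows from \eqref{qu}. Otherwise let $D = \delta T^{1/2}$ and assume $t' \le t$. By \eqref{qu}, the times $u \ge t' - D^2$ contribute at most $CD$. For earlier times, the second bound in \eqref{kernel} gives $\omega_u \le CD / (t' - u)$. The total is at most $CD (1 + |\log \delta|)$, which proves the claim.

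The claim implies \eqref{sholder}. By \eqref{burkholder}, the square of the left side of \eqref{mholder} is at most
\[
C \sum_u \omega_u \big\| \langle \zeta_u^2 \chi_u, q_u + q_u' \rangle \big\|_{m/2} \le C N^2 \sum_u \omega_u,
\]
where we used \eqref{qu}, \eqref{variance2}, and \eqref{zbound}. This proves \eqref{mholder}.
\end{proof}

\begin{cor}
\label{compact}
Define $Z^T(s, r) = N^{-2} Z_{rT}(sN)$, viewed in the topology of locally uniform convergence on $\R \times [0, \infty)$.
\begin{enumerate}
\item If $\alpha = 0$, then the laws of the $Z^T$ are tight, and their suprema over any compact set are bounded in every $L^m$. In particular, $\| \max_{t \le T} \mu_t \|_m \le C T^{1/4}$.
\item If $\alpha > 0$, then almost surely $N^{-2} \cM_{rT}(sN) \to 0$ locally uniformly, the family $\{ Z^T \}$ is precompact, and $\mu_t \le C t^{\kappa}$ for all large $t$, with $C$ deterministic.
\end{enumerate}
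If $\alpha < 1$, then the limit points do not depend on $s$.
\end{cor}

\begin{proof}
Apply Proposition \ref{estimates} to point masses at distinct lattice points. In rescaled coordinates, $\delta \le C ( N T^{-1/2} |s - s'| + |r - r'|^{1/2} )$, and the resulting bounds pass to the interpolated fields. By Kolmogorov's criterion, the fields $N^{-1} T^{-1/4} \cM_{rT}(sN)$ are tight, with suprema over compact sets bounded in every $L^m$. Together with \eqref{sholder}, this proves the first part.

If $\alpha > 0$, then $T^{1/4} / N$ is a negative power of $T$, so the statement about $\cM$ follows from the Borel--Cantelli lemma. Therefore $\overline{\mu} = \max_{u \le RT} \mu_u$ almost surely satisfies $\overline{\mu}^2 \le C T^{1/2} ( \overline{\mu}^{\alpha} + N^{\alpha} ) + o(N^2)$. So $\overline{\mu} \le CN$ for large $T$, and \eqref{sholder} gives precompactness. The last statement holds since $N T^{-1/2} \to 0$ when $\alpha < 1$.
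\end{proof}

\section{The Critical Scaling Limit}
\label{Critical}

In this section we reduce \eqref{limit} to a law of large numbers for the source. Assume that $\lambda$ is bounded. Given $\gamma \in \R$, set
\[
W = Z + \gamma n; \qquad \cR = L \sum_y \chi \big( 1 - (\zeta + \gamma) g(\zeta) \big).
\]
By Lemma \ref{equations},
\begin{equation}
\label{wequation}
\cD W = \gamma \sd + \chi \big( 1 - (\zeta + \gamma) g \big) + (\zeta + \gamma) \xi.
\end{equation}
Moreover,
\begin{equation}
\label{remainder}
k \big( 1 - (k + \gamma) g(k) \big) = \lambda(k) - \gamma + \gamma k^{-1} \lambda(k),
\end{equation}
so $|\cR| \le C$ by \eqref{chisum}.

\begin{prop}
\label{conditional}
Suppose that $\lambda$ is bounded, $\gamma > 0$, and $T^{-1} \sum_{t < T} \cR_t \to 0$ in probability. Then the third statement of Theorem \ref{main} holds.
\end{prop}

The hypothesis holds for $g(k) = (k + \gamma)^{-1}$, since then $\cR = 0$. We assume it for the rest of this section. Section \ref{Variance} identifies the variance of the noise, and Section \ref{LogLaplace} derives \eqref{laplace}.

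\subsection{The Variance of the Noise}
\label{Variance}

Write $x = y T^{-1/2}$, and define
\[
X_t(f) = \frac{L}{T} \sum_y f(x) W_t(y); \qquad V_t(f) = \frac{L^2}{T} \sum_y f(x) (\zeta_t(y) + \gamma)^2 \pi_+ \pi_-.
\]
Since $Z \le W \le (1 + \gamma) Z$, the bounds \eqref{variance1} and \eqref{zbound} show that, for $t \le RT$ and $\rho \ge T^{-1/2}$,
\begin{equation}
\label{xbound}
\| X_t(f) \|_m + \| V_t(f) \|_m \le C \rho \qquad \text{whenever } |f(x)| \le e^{-|x| / \rho}.
\end{equation}
Fix $0 \le r_0 < r_1$ and set $t_i = \lfloor r_i T \rfloor$. Call $f(x, r)$ \emph{regular} if it is smooth for $r$ in a neighborhood of $[r_0, r_1]$, and it and all its derivatives are $O(e^{-2|x|})$. Inside $X_t$ and $V_t$, such a function is evaluated at $r = t / T$.

\begin{lem}
\label{replacement}
If $f$ is regular, then $T^{-1} \sum_{t_0 \le t < t_1} \E \big| V_t(f) - J X_t (2f + x \partial_x f) \big| \to 0$.
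\end{lem}

\begin{proof}
By \eqref{xbound}, smoothly cutting off $f$ near $0$ at scale $\eps$, and near infinity at scale $\eps^{-1}$, changes the expression by $O(\eps)$. So we may assume that $f$ is supported in $\eps \le |x| \le \eps^{-1}$, and let constants depend on $\eps$.

By the monotonicity of $n$, we have $n(y) \le C |y|^{-1} \langle Z, e_{|y|} \rangle$ for large $|y|$. So \eqref{zbound} shows that the maximum of $n_t$ over $|x| \ge \eps / 3$ is bounded in every $L^m$. Let $\nu(y) = |n(y + L) - n(y)|$. It equals $\eta$ for $y \ge 0$ and $L - \eta$ for $y \le -L$, and its sum over $|x| \ge \eps / 2$ is also bounded in every $L^m$. In that range,
\[
\zeta = |y| + 2n; \qquad g(\zeta) = O(T^{-1/2}); \qquad L^2 \pi_+ \pi_- = \big( J\nu - \nu(\nu - 1) \big) \big( 1 + O(T^{-1/2}) \big).
\]
Hence, up to errors that tend to $0$ in $L^1$ uniformly in $t$,
\[
V_t(f) = \sum_y x^2 f(x) \big( J\nu - \nu(\nu - 1) \big); \qquad \sum_y x^2 f(x) \nu = \frac{L}{T} \sum_y n |y| (2f + x \partial_x f) = X_t(2f + x \partial_x f),
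\]
where the middle equality is a summation by parts.

It remains to discard $\nu(\nu - 1)$. For $|y| \ge L$, a direct computation from \eqref{probabilities} gives
\[
\E \big[ \cD (n^2 - n) \mid \cF_t \big] = - L^{-1} \nu (\nu - 1) + O \big( (n + 1) \nu |g| \big).
\]
Take a smooth $\psi(x) \ge 0$, compactly supported in $|x| > \eps / 2$ and equal to $1$ on $\eps \le |x| \le \eps^{-1}$. Apply \eqref{weak} to $n^2 - n$ and $\psi$, take expectations, and sum over $t < t_1$. The boundary terms, the terms containing $\cD^* \psi$, and the error terms above each contribute $O(T^{1/2})$. Therefore $\sum_{t < t_1} \E \sum_y \psi \, \nu (\nu - 1) = O(T^{1/2})$, which completes the proof.
\end{proof}

\subsection{The Log-Laplace Equation}
\label{LogLaplace}

\begin{lem}
\label{martingale}
Let $\varphi \ge 0$ be regular and satisfy
\begin{equation}
\label{loglaplace}
\partial_r \varphi + \frac{J}{2} \partial_x^2 \varphi = J ( \varphi^2 + x \varphi \, \partial_x \varphi ).
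\end{equation}
Then, in $L^1$,
\[
\E \big[ e^{-X_{t_1}(\varphi)} \mid \cF_{t_0} \big] - \exp \Big( - X_{t_0}(\varphi) - \frac{\gamma J}{2} \int_{r_0}^{r_1} \varphi(0, r) \, dr \Big) \longrightarrow 0.
\]
\end{lem}

\begin{proof}
Define
\[
I_t = \frac{1}{T} \sum_{t_0 \le u < t} \varphi(0, u / T) \Big( \gamma L \sum_{y \in \LL_u} \sd(y) + \cR_u \Big).
\]
It is bounded by a constant. By the hypothesis on $\cR$, and approximation of $\varphi(0, \cdot)$ by step functions, $I_{t_1}$ tends to $\frac{\gamma J}{2} \int_{r_0}^{r_1} \varphi(0, r) dr$ in probability. So it suffices to show that the bounded process $G_t = \exp ( I_t - X_t(\varphi) )$ satisfies $\E [ G_{t_1} \mid \cF_{t_0} ] - G_{t_0} \to 0$ in $L^1$.

By \eqref{weak}, \eqref{wequation}, and \eqref{loglaplace}, the increment of $X_t(\varphi) - I_t$ equals
\[
\frac{J}{2T} X_t \big( 2 \varphi^2 + x \partial_x (\varphi^2) \big) + \Delta_t + \mathcal{E}_t, \quad \text{where} \quad \Delta_t = \frac{L}{T} \sum_y \varphi \Big( \frac{y + 1}{\sqrt{T}}, \frac{t + 1}{T} \Big) (\zeta + \gamma) \xi.
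\]
The error $\mathcal{E}_t$ has two parts. The Taylor remainder in $\cD^* \varphi$ contributes $O(T^{-3/2})$ in $L^m$, by \eqref{xbound}. Replacing $\varphi$ by $\varphi(0, t / T)$ in the source costs at most
\[
C T^{-3/2} \Big( 1 + \sum_y \chi \, \frac{|y| + 1}{\zeta} \Big) \le C T^{-3/2} (1 + \mu_t).
\]
Thus $\| \mathcal{E}_t \|_m \le C T^{-5/4}$. By \eqref{burkholder}, \eqref{variance1}, and \eqref{zbound}, we have $\| \Delta_t \|_m \le C T^{-1/2}$. Also $\E [ \Delta_t^2 \mid \cF_t ] = T^{-1} V_t(\varphi^2) + O(T^{-3/2})$ in $L^m$. Expanding the exponential to second order gives, in $L^1$,
\[
\E [ G_{t+1} - G_t \mid \cF_t ] = \frac{G_t}{2T} \Big( V_t(\varphi^2) - J X_t \big( 2 \varphi^2 + x \partial_x (\varphi^2) \big) \Big) + O(T^{-5/4}).
\]
Summing over $t$ and applying Lemma \ref{replacement} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conditional}]
By Corollary \ref{compact}, it suffices to show that the joint Laplace transforms of $T^{-1/2} Z_{\lfloor rT \rfloor}(0)$ converge to those of $\cA(Jr)$. Fix $0 = r_0 < \cdots < r_k$ and $\theta_i \ge 0$, and let $t_i = \lfloor r_i T \rfloor$. Define $\Psi_k, \ldots, \Psi_0$ recursively by
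\[
\Psi_i = 1 + \sum_{j > i} \theta_j \Psi_j \sqrt{\frac{J (r_j - r_i)}{2\pi}}.
\]
Then $\Psi_0^{-\gamma}$ is the right side of \eqref{laplace} at the times $J r_i$.

Fix $\eps > 0$ and let $v_j = J (r_j - r) + \eps^2$. For $r$ near $[r_{i-1}, r_i]$, set $\varphi_i = A_i / B_i$, where
\[
A_i(x, r) = \sum_{j \ge i} \theta_j \Psi_j \phi_{v_j}(x); \qquad B_i(x, r) = 1 + \sum_{j \ge i} \theta_j \Psi_j v_j \phi_{v_j}(x).
\]
These functions satisfy
\[
\partial_r A_i = -\frac{J}{2} \partial_x^2 A_i; \qquad \partial_x B_i = -x A_i; \qquad \partial_r B_i = -\frac{J}{2} ( A_i - x \partial_x A_i ).
\]
It follows that $\varphi_i$ is a regular solution of \eqref{loglaplace}, and that $\frac{J}{2} \varphi_i(0, r) = -\partial_r \log B_i(0, r)$. With $\varphi_{k+1} = 0$, the jump at $r_i$ is
\[
\psi_i(x) = \varphi_i(x, r_i) - \varphi_{i+1}(x, r_i) = \theta_i \Psi_i \phi_{\eps^2}(x) \, \frac{1 - \eps^2 \varphi_{i+1}(x, r_i)}{B_i(x, r_i)} \ge 0.
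\]
Apply Lemma \ref{martingale} on $[r_{i-1}, r_i]$ for $i = k, k - 1, \ldots, 1$. Since $X_0 = 0$, we obtain
\begin{equation}
\label{product}
\lim_{T \to \infty} \E \exp \Big( - \sum_{i = 1}^k X_{t_i}(\psi_i) \Big) = \prod_{i = 1}^k \left( \frac{B_i(0, r_i)}{B_i(0, r_{i-1})} \right)^{\gamma}.
\end{equation}
As $\eps \to 0$, the right side tends to $\prod_i (\Psi_i / \Psi_{i-1})^{\gamma} = \Psi_0^{-\gamma}$.

Finally, $| \psi_i - \theta_i \phi_{\eps^2} | \le C (\eps + |x|) \phi_{\eps^2} \le C e^{-|x| / \eps}$. By \eqref{xbound}, replacing $\psi_i$ with $\theta_i \phi_{\eps^2}$ in \eqref{product} costs $O(\eps)$. Proposition \ref{estimates} with $\rho = \eps T^{1/2}$ and $\rho' = 1$, together with $n \le Z^{1/2}$, gives
\[
\limsup_{T \to \infty} \big\| X_{t_i}(\phi_{\eps^2}) - T^{-1/2} Z_{t_i}(0) \big\|_2 \le C \eps^{1/4}.
\]
Letting $\eps$ tend to $0$ proves the proposition.
\end{proof}

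\section{Averaging}
\label{Averaging}

In this section we prove Theorem \ref{main}. We assume throughout that $\lambda$ is bounded. Section \ref{Local} averages the source at large heights, Section \ref{Escape} shows that the height does become large, and Section \ref{Domain} combines the two.

\subsection{Local Equilibrium}
\label{Local}

Let $N$ tend to $\infty$ along a sequence of integers. Start the model from deterministic profiles on $\LL_0$, depending on $N$, such that $N^{-1} \zeta_0(Ns)$ converges locally uniformly to a function $F_0(s)$ with $F_0(0) > 0$. Define
\[
\mathcal{Z}_0(s) = \frac{F_0(s)^2 - s^2}{4}; \qquad \mathcal{Z}(\cdot, r) = \phi_{Jr} * \mathcal{Z}_0; \qquad F = \sqrt{s^2 + 4 \mathcal{Z}}; \qquad \sigma = \partial_s F.
\]
The function $F$ is continuous and positive. For $r > 0$ it is real analytic and nonconstant in $s$, so $\sigma \ne 0$ almost everywhere.

\begin{lem}
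\label{equilibrium}
Let $y \in \LL_t$ be such that $(y / N, t / N^2) \to (s, r)$ with $r > 0$. Then $\zeta_t(y) / N \to F(s, r)$ in probability. Moreover, the law of $(\zeta_t(y), \eta_t(y))$ is at total variation distance $o(1)$ from the product of the law of $\zeta_t(y)$ and the binomial law with parameters $L$ and $(1 - \sigma(s, r)) / 2$.
\end{lem}

\begin{proof}
By \eqref{chisum}, $Z_0(z) \le CN (N + |z|)$ and the source has bounded mass. So \eqref{mild} gives
\begin{equation}
\label{second}
\E \zeta_u(z)^2 \le C (N^2 + z^2) \qquad \text{for } u = O(N^2).
\end{equation}
Hence $|\cS_t(y)| \le CN$ and $\E \cM_t(y)^2 \le C N^3$. By \eqref{kernel}, it follows that $N^{-2} Z_t(y) \to \mathcal{Z}(s, r)$ in probability. This is the first claim.

We next identify the slope. Fix $b \in \Z_{>0}$, and let $\nabla$ denote the increment over a distance $bL$. The functions $\nabla Z_0(Ns) / (bLN)$ are bounded by $C (1 + |s|)$ and converge weakly to $\mathcal{Z}_0'$. So the initial data contributes $bLN (\partial_s \mathcal{Z}(s, r) + o(1))$ to $\nabla Z_t(y)$. By \eqref{kernel}, $|\nabla p_k| \le Cb / (k + 1)$, so $\nabla \cS_t(y) = O(b \log N)$. By Plancherel's theorem,
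\[
\sum_{k \ge 0} \sum_z \big( \nabla p_k(z) \big)^2 = \frac{L^2}{2\pi J} \int_{-\pi}^{\pi} \frac{|e^{\mathrm{i} b \theta} - 1|^2}{|e^{\mathrm{i} \theta} - 1|^2} \, d\theta = \frac{b L^2}{J}.
\]
Also $\sum_z z^2 (\nabla p_k(z))^2 \le Cb (k + b^2) / (k + 1)$. With \eqref{second}, these bounds give $\E (\nabla \cM_t(y))^2 \le C b N^2$ for large $N$. Since $\zeta^2 = y^2 + 4Z$ and $|\nabla \zeta| \le bL$, we conclude that
\begin{equation}
\label{slope}
\lim_{b \to \infty} \limsup_{N \to \infty} \E \Big| \frac{\nabla \zeta_t(y)}{bL} - \sigma(s, r) \Big| = 0.
\end{equation}

Now fix $\ell$, and replace $g$ by $0$ during the last $\ell$ steps before time $t$. The heights near $(y, t)$ tend to $\infty$ in probability, and $g(k) \to 0$. So with probability $1 - o(1)$ this does not change $\zeta_t$ on $[y, y + bL]$.

The unbiased model has a stirring construction, like that of the symmetric exclusion process \cite[Chapter VIII]{IPS}. Each integer is a \emph{cell} holding at most one particle. At time $u$, the site $z \in \LL_u$ consists of the cells $z, \ldots, z + J$, of which $\eta_u(z)$ are occupied. A step permutes the contents of each site uniformly at random. Then $h_u(z)$ is the number of particles in the cells $z, z + 1, \ldots$, and $h_{u+1}(z + 1) = h_u(z) - 1$ with probability $\eta_u(z) / L$, as required.

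Take two cells in $[y, y + bL)$ and follow their contents backward from time $t$. The sites containing them perform independent copies of the walk $p$ until they coincide. By recurrence, this happens within $\ell$ steps with probability tending to $1$ as $\ell \to \infty$. On this event, compose the permutation at the first meeting with the transposition of the two cells concerned. This is a measure preserving involution. At time $t$ it exchanges the contents of the two chosen cells and changes nothing else. In particular, it preserves $\zeta_t(y)$.

It follows that, up to a total variation error that vanishes as $\ell \to \infty$ uniformly in $\zeta_{t - \ell}$, the contents of these $bL$ cells are exchangeable given $\zeta_t(y)$. Under exact exchangeability, the law of $\eta_t(y)$ given $\zeta_t(y)$ and $\nabla \zeta_t(y)$ is hypergeometric. It is then within $C / b + C | \nabla \zeta_t(y) / (bL) - \sigma |$ of the stated binomial law. Now use \eqref{slope} and let $N$, $\ell$, and $b$ tend to $\infty$, in that order.
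\end{proof}

\begin{prop}
\label{homogenization}
Let $f_N$ be uniformly bounded functions on $\Z_{>0}$ such that $f_N (\lceil N \, \cdot \, \rceil) \to f$ in the weak-$*$ topology of $L^{\infty}(0, \infty)$. Then
\begin{equation}
\label{average}
\frac{1}{N^2} \sum_{t < LN^2} \E \sum_y \frac{\chi_t f_N(\zeta_t)}{\zeta_t} \longrightarrow \frac{J}{4L} \int_0^L \int_{\R} \frac{(1 - \sigma^2) f(F)}{F} \, ds \, dr.
\end{equation}
\end{prop}

\begin{proof}
Extend $f_N$ by zero, and set $w_j^N(y, t) = \E f_N (\zeta_t(y) + j)$ for $j \in \Z$. View these as step functions of $(y / N, t / N^2)$, and pass to a subsequence along which each has a weak-$*$ limit $w_j$. By Lemma \ref{equilibrium},
\[
w_j^N(y + 1, t + 1) = \frac{1 + \sigma}{2} w_{j+1}^N(y, t) + \frac{1 - \sigma}{2} w_{j-1}^N(y, t) + o(1),
\]
where the error is bounded and tends to $0$ pointwise. Hence $(1 + \sigma)(w_{j+1} - w_j) = (1 - \sigma)(w_j - w_{j-1})$ almost everywhere. A bounded solution of this recurrence on $\Z$ is constant, so $w_1 = w_0$.

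Next let $\Phi_N(k) = \sum_{i \le k} f_N(i)$, and let $\Phi$ be the primitive of $f$ vanishing at $0$. By Lemma \ref{equilibrium} and \eqref{second}, $N^{-1} \E \Phi_N(\zeta_t(y))$ is locally bounded and tends to $\Phi(F)$. Furthermore,
\[
\E \Phi_N \big( \zeta_{t+1}(y + 1) \big) - \E \Phi_N \big( \zeta_t(y) \big) = \frac{1 + \sigma}{2} w_1^N(y, t) - \frac{1 - \sigma}{2} w_0^N(y, t) + o(1).
\]
In rescaled coordinates the shift on the left is $(N^{-1}, N^{-2})$. So the left side tends, as a distribution, to $\partial_s \Phi(F) = \sigma f(F)$. The right side tends to $\sigma w_0$. Since $\sigma \ne 0$ almost everywhere, $w_0 = f(F)$.

The mean of $\chi$ under the binomial law of Lemma \ref{equilibrium} is $J (1 - \sigma^2) / 4$. Therefore $\E [ \chi f_N(\zeta) ]$ converges weakly to $J (1 - \sigma^2) f(F) / 4$. On $|y| \le RN$ we may replace $1 / \zeta$ in \eqref{average} by $1 / (NF)$. Indeed, $\zeta$ is $1$-Lipschitz, so $\zeta / N \to F$ uniformly there in probability, and the sums over $y$ are bounded both before and after the replacement. By \eqref{chisum} and \eqref{second}, the sites $|y| > RN$ contribute at most $C \E \mu_t / (RN) \le C / R$ at each time. Letting $R \to \infty$ proves \eqref{average}. The integral converges absolutely, as the case $f_N = 1$ shows.
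\end{proof}

\subsection{Escape and Recurrence}
\label{Escape}

Suppose now that $\lambda$ has Ces\`aro limit $\gamma$, and use this $\gamma$ in $W$ and $\cR$. The sequence \eqref{remainder} has Ces\`aro limit $0$, so Proposition \ref{homogenization} applies to it with $f = 0$. We take $N = \mu_0$ there. Since $\mu \le \zeta(0) \le 2\mu$, any sequence of initial profiles with $\mu_0 \to \infty$ has a subsequence of the type considered in Section \ref{Local}. Hence, for each $\eps > 0$, there is $K \ge 1$ such that
\[
\Big| \E \sum_{t < L \mu_0^2} \cR_t \Big| \le \eps L \mu_0^2 \qquad \text{for every initial profile on $\LL_0$ with } \mu_0 \ge K.
\]
Define stopping times by $u_0 = 0$, and by $u_{i+1} = u_i + L \mu_{u_i}^2$ if $\mu_{u_i} \ge K$ and $u_{i+1} = u_i + L$ otherwise. Let $\tau_{\ell}$ be the first $u_i$ that is at least $\ell$, and let $Y_i = \sum_{u_i \le t < u_{i+1}} \cR_t$. By the strong Markov property,
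\begin{equation}
\label{blocks}
\sum_{i : u_i < \ell} \big| \E [ Y_i \mid \cF_{u_i} ] \big| \le \eps \tau_{\ell} + C \, \# \{ t < \ell : \mu_t < K \}.
\end{equation}

Call a bias \emph{escaping} if $\mu_t \to \infty$ in probability for the model started from the wedge. By Lemma \ref{monotone}, the same then holds from every initial profile, on any $\LL_t$.

\begin{prop}
\label{dichotomy}
Suppose that $\lambda$ is bounded with Ces\`aro limit $\gamma$. If $\gamma > 0$, then $g$ is escaping. If $-1 < \gamma < 0$, then $(\zeta_{Lt})$ is positive recurrent.
\end{prop}

\begin{proof}
The function $g^{(j)}(k) = g(k + j)$ is a bias, and its sequence $\lambda$ is bounded with Ces\`aro limit $\gamma + j$. For large $j$ we have $g^{(j)}(k) \le (k + 1)^{-1}$ for all $k$. The bias $(k + 1)^{-1}$ is escaping by Proposition \ref{conditional}, and so is $g^{(j)}$ by Lemma \ref{monotone}. By downward induction on $j$, it suffices to prove the proposition under the assumption that $g^{(1)}$ is escaping.

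\emph{Step 1: One distant particle.} We claim that, for all $K$ and $\eps'$, there is $\ell_0$ such that for each $t \ge \ell_0$,
\begin{equation}
\label{distant}
\PP [ \mu_t < K ] \le \eps' \qquad \text{for all but finitely many initial profiles on $\LL_0$.}
\end{equation}
For any $R$, all but finitely many profiles have $n(y_0) \ge 1$ at some $|y_0| \ge R$. If $y_0 > 0$, then $h \ge 1$ to the left of $y_0$, so $\zeta_0(y) \ge 1 + |y + 1|$ on $[-R, R]$. If $y_0 < 0$, then similarly $\zeta_0(y) \ge 1 + |y - 1|$ there. Started from $1 + |y \pm 1|$, the update rule produces $1 + \zeta^{(1)}(y \pm 1)$, where $\zeta^{(1)}$ is a $(J; g^{(1)})$-PEP started from the wedge on $\LL_{\pm 1}$. The event $\mu_t < K$ depends only on $\zeta_t$ in $[-K, K]$. So if $R \ge K + Lt$, Lemma \ref{monotone} bounds its probability by the probability that the minimum of $\zeta^{(1)}$ after $t$ steps is less than $K$. This proves \eqref{distant}.

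\emph{Step 2: A drift estimate.} Let $M = L \sum_y W$. Since $\gamma > -1$ and $n \le Z$, it is comparable to $\sum_y Z$, so the sets $\{ M \le R \}$ are finite. Summing \eqref{wequation} gives
\begin{equation}
\label{mass}
M_{t+1} - M_t = \gamma L \sum_{y \in \LL_t} \sd(y) + \cR_t + L \sum_y (\zeta + \gamma) \xi.
\end{equation}
Take $\eps = |\gamma| J / 8$ and the corresponding $K$. By \eqref{blocks} and \eqref{distant}, we can choose $\ell$ and then $R$ such that $\tau = \tau_{\ell}$ satisfies $| \E \sum_{t < \tau} \cR_t | \le 2 \eps \E \tau$ whenever $M_0 > R$. The time $\tau$ is a multiple of $L$. It is at most $\ell + L (\mu_0 + \ell)^2$, since $\mu$ grows by at most one per step. Optional stopping in \eqref{mass} gives
\begin{equation}
\label{drift}
\Big| \E M_{\tau} - M_0 - \frac{\gamma J}{2} \E \tau \Big| \le \frac{|\gamma| J}{4} \E \tau \qquad \text{whenever } M_0 > R.
\end{equation}

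\emph{Step 3: The case $\gamma < 0$.} Iterating \eqref{drift} and using $M \ge 0$, we find that $(\zeta_{Lt})$ enters the finite set $\{ M \le R \}$ in expected time at most $C M_0$. Each state has finitely many successors, so the chain is positive recurrent.

\emph{Step 4: The case $\gamma > 0$.} For the finitely many initial profiles with $M_0 \le R$, redefine $\tau$ to be a fixed multiple of $L$ such that $\PP [ M_{\tau} > R ] > 0$. Then \eqref{drift} yields $c_1 > 0$ such that
\[
\E (M_{\tau} - R)_+ - (M_0 - R)_+ \ge c_1 \E \tau \qquad \text{for every initial profile.}
\]
Start from the wedge and iterate $\tau$ until the first time $\tau^*$ at which the total is at least $T$. Then $\E M_{\tau^*} \ge c_1 T$. By Corollary \ref{compact}, $\E \tau^* - T \le C (1 + \E \max_{t \le T} \mu_t^2) \le C T^{1/2}$. The drift in \eqref{mass} is bounded, so $\E M_T \ge c_1 T - C T^{1/2}$.

On the other hand, \eqref{variance1} with $w = 1$ shows that the noise in \eqref{mass} has conditional variance at most $C (1 + M_t)$. Thus $\E M_T^2 \le C T^2$. By the Paley--Zygmund inequality, $M_T$ is of order $T$ with probability bounded below, so $(\zeta_{Lt})$ is not positive recurrent. The probability that $\zeta_{Lt}$ lies in any fixed finite set therefore tends to $0$. Applying \eqref{distant} for the times in $[\ell_0, \ell_0 + L)$, with the Markov property, gives $\limsup_t \PP [ \mu_t < K ] \le \eps'$. So $g$ is escaping.
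\end{proof}

\subsection{The Domain of Attraction}
\label{Domain}

\begin{proof}[Proof of Theorem \ref{main}]
The third statement clearly implies the second.

Assume the first statement. Fix $\eps > 0$ and consider \eqref{blocks} with $\ell = T$. Each block starting before time $T$ has length at most $b_T = L (1 + \max_{t \le T} \mu_t^2)$, and $\| b_T \|_2 \le C T^{1/2}$ by Corollary \ref{compact}. In particular, $T \le \tau_T \le T + b_T$. The martingale $\sum_{i : u_i < T} ( Y_i - \E [ Y_i \mid \cF_{u_i} ] )$ has variance at most $C \E [ b_T \tau_T ] \le C T^{3/2}$. By Proposition \ref{dichotomy}, the last term of \eqref{blocks} has expectation $o(T)$. Therefore
\[
\limsup_{T \to \infty} \frac{1}{T} \E \Big| \sum_{t < T} \cR_t \Big| \le \eps.
\]
Since $\eps$ is arbitrary, Proposition \ref{conditional} gives the third statement.

Now assume the second statement. Let $T = N^4$, and pass to any subsequence along which $\lambda (\lceil N \, \cdot \, \rceil)$ has a weak-$*$ limit $f$. It suffices to show that $f = \gamma$ almost everywhere, since pairing with $\mathbf{1}_{(0, 1)}$ then gives the first statement.

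Let $t \in L\Z$ satisfy $t / T \to r > 0$. By assumption and Corollary \ref{compact}, $N^{-1} \zeta_t(Ns)$ converges in law, locally uniformly, to $F_0(s) = ( s^2 + 4 \sqrt{r} \cA(J) )^{1/2}$. For such a hyperbola, $\mathcal{Z}$ is constant, so $F = F_0$ and $(1 - \sigma^2) / F = \partial_s \sigma$. The substitution $\sigma = \sin \theta$ turns the right side of \eqref{average} into $\frac{J}{2} \int_0^{\pi / 2} f ( F_0(0) / \cos \theta ) \cos \theta \, d\theta$. By the Markov property, Skorokhod's representation theorem, and bounded convergence,
\begin{equation}
\label{window}
\frac{1}{N^2} \sum_{t \le u < t + LN^2} \E \sum_y \frac{\chi_u \lambda(\zeta_u)}{\zeta_u} \longrightarrow \frac{J}{2} \Lambda(r), \quad \text{where} \quad \Lambda(r) = \E f (r^{1/4} Y), \quad Y = \frac{2 \sqrt{\cA(J)}}{\cos \Theta}.
\end{equation}
Here $\Theta$ is independent of $\cA(J)$ and has density $\cos \theta$ on $(0, \pi / 2)$.

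The source in the equation for $Z$ is $\chi \lambda(\zeta) / \zeta$. Take expectations in \eqref{mild} at $(0, t)$ and divide by $T^{1/2}$. The times $u > t - \eps T$ contribute $O(\eps^{1/2})$. At earlier times, \eqref{kernel} lets us replace the kernel by $L \phi_{J(t - u)}(0)$ with an error $O_{\eps}((1 + |z|) / T)$. Since $\sum_z \chi (1 + |z|) / \zeta \le 1 + \mu_u$, these errors contribute $O_{\eps}(T^{-1/4})$. The variables $T^{-1/2} Z_t(0)$ are uniformly integrable, so \eqref{window} yields
\[
\gamma \sqrt{\frac{Jr}{2\pi}} = \frac{J}{2} \int_0^r \frac{\Lambda(u) \, du}{\sqrt{2\pi J (r - u)}} \qquad \text{for all } r > 0.
\]
The constant $\gamma$ solves this Abel equation, whose bounded solution is unique up to null sets. Since $\log Y$ has a density, $\Lambda$ is continuous. Hence $\Lambda(r) = \gamma$ for all $r > 0$.

Thus the bounded function $f(e^x) - \gamma$ is orthogonal to every translate of the density of $\log Y$. The Fourier transform of that density is
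\[
\E Y^{\mathrm{i} v} = \Big( \frac{8J}{\pi} \Big)^{\mathrm{i} v / 4} \, \frac{\Gamma(\gamma + \mathrm{i} v / 2)}{\Gamma(\gamma)} \cdot \frac{\sqrt{\pi} \, \Gamma(1 - \mathrm{i} v / 2)}{2 \Gamma(3/2 - \mathrm{i} v / 2)},
\]
which has no real zeros. Wiener's theorem \cite[Chapter 9]{FA} states that the translates of an integrable function whose Fourier transform has no real zeros span a dense subspace of $L^1(\R)$. Therefore $f = \gamma$ almost everywhere.
\end{proof}

\section{Asymptotics Away From Criticality}
\label{Away}

In this section we prove Theorem \ref{phases}. The first part follows quickly from Section \ref{Escape}. For the other two, the limiting equations also admit the wedge as a solution, and we exclude it in Section \ref{Lower}. We then identify the limits in Sections \ref{Intermediate} and \ref{Diffusive}.

\begin{proof}[Proof of part 1 of Theorem \ref{phases}]
There is a bias $g' \le g$ whose sequence $\lambda'$ is bounded with Ces\`aro limit in $(-1, 0)$. For small $k$ take $g' = g$. For large $k$ take $\lambda'$ to be a small negative constant under the first hypothesis, and $\lambda$ plus a suitable nonnegative constant under the second. By Proposition \ref{dichotomy}, the model with bias $g'$ returns to the wedge in finite expected time. By Lemma \ref{monotone}, so does the model with bias $g$. Convergence in law follows from aperiodicity.
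\end{proof}

From now on $k^{-\alpha} \lambda(k) \to c > 0$ with $\alpha \in (0, 1]$. Part 3 of the theorem is the case $\alpha = 1$ and $c = 1 - \beta$. We use $\kappa$ and $N = T^{\kappa}$ from Section \ref{Moments}.

\subsection{A Lower Bound on the Height}
\label{Lower}

\begin{lem}
\label{lower}
There is a constant $\delta > 0$ such that almost surely $\mu_t \ge \delta t^{\kappa}$ for all large $t$.
\end{lem}

\begin{proof}
For small $\eps > 0$, let $\gamma_t = \eps (t + 1)^{\alpha \kappa}$. Consider first the \emph{reference model}, with the time-dependent bias $\widetilde{g}_t(k) = (k + \gamma_t)^{-1}$. It satisfies \eqref{growth}. Since $\gamma_t$ increases and $n \ge 0$, Lemma \ref{equations} gives
\[
\cD (Z + \gamma_t n) \ge \gamma_t \sd + (\zeta + \gamma_t) \xi.
\]
Insert this in \eqref{mild} at the point $y \in \LL_t \cap [0, L)$. By \eqref{kernel}, for large $t$ the terms $\gamma_u \sd$ contribute at least $c_1 \eps t^{\alpha \kappa + 1/2} = c_1 \eps t^{2\kappa}$, where $c_1 > 0$ does not depend on $\eps$. By \eqref{mholder} and \eqref{burkholder}, the noise contributes $O(t^{\kappa + 1/4})$ in every $L^m$. As $\kappa > 1/4$, this is almost surely $o(t^{2\kappa})$. On the other hand, $Z + \gamma_t n \le (\zeta + \gamma_t)^2$ and $\gamma_t \le 2 \eps t^{\kappa}$. So there is $c_2 > 0$, independent of small $\eps$, such that in the reference model almost surely
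\begin{equation}
\label{reference}
\mu_t \ge c_2 \sqrt{\eps} \, t^{\kappa}
\end{equation}
for all large $t$.

For large $k$ we have $g(k) \le (k + c k^{\alpha} / 2)^{-1}$. Fix $\eps$ so small that $c (c_2 \sqrt{\eps})^{\alpha} \ge 4 \eps$. Then, for a large enough $t_0 \in L\Z$, we have $g(k) \le \widetilde{g}_t(k)$ whenever $t \ge t_0$ and $k \ge c_2 \sqrt{\eps} t^{\kappa}$. Enlarging $t_0$, we find a profile $\omega$ such that the reference model started from $\omega$ at time $t_0$ satisfies \eqref{reference} for all $t \ge t_0$ with positive probability. On that event, Lemma \ref{monotone} shows that a coupled $(J; g)$-PEP started above $\omega$ stays above the reference model forever.

By Section \ref{Monotonicity}, the $(J; g)$-PEP rises above $\omega$ in a fixed number of steps with probability bounded below, uniformly in its initial profile on $\LL_0$. So the event $\liminf t^{-\kappa} \mu_t \ge c_2 \sqrt{\eps}$ has conditional probability given $\cF_{Lt}$ bounded below by a positive constant, for all $t$. By L\'evy's zero-one law, it has probability one.
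\end{proof}

By Corollary \ref{compact} and Lemma \ref{lower}, almost surely the functions $N^{-1} \zeta_{rT}(sN)$ form a precompact family. Every limit point $F$ is $1$-Lipschitz in $s$ and satisfies
\begin{equation}
\label{class}
\max \{ |s|, \delta r^{\kappa} \} \le F(s, r) \le |s| + C r^{\kappa}.
\end{equation}
It remains to identify $F$. Below, $\psi$ ranges over a countable dense family of smooth functions with compact support in $\R \times (0, \infty)$, and is evaluated at $(y / N, t / T)$. For uniformly bounded $\cF_t$-measurable coefficients $b_t(y)$, which may depend on $T$, we have almost surely
\begin{equation}
\label{azuma}
\frac{1}{T} \sum_{t, y} \psi \, b_t(y) \xi_t(y) \longrightarrow 0.
\end{equation}
Indeed, the sum has $O(T^{3/2})$ bounded terms, so Azuma's inequality and the Borel--Cantelli lemma apply.

\subsection{The Intermediate Regime}
\label{Intermediate}

\begin{proof}[Proof of part 2 of Theorem \ref{phases}]
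We work along a subsequence converging to $F$. By Corollary \ref{compact} and \eqref{class}, $F = \sqrt{s^2 + \mathfrak{m}(r)^2}$ with $\delta r^{\kappa} \le \mathfrak{m}(r) \le C r^{\kappa}$. Apply \eqref{weak} to $\zeta$, sum over $t$, and multiply by $L / T$. The term containing $\partial_r \psi$ is $O(N^2 / T) = o(1)$. So Lemma \ref{equations} and \eqref{azuma} give
\begin{equation}
\label{measure}
\frac{L}{T} \sum_{t, y} \psi \, \chi g(\zeta) \longrightarrow \frac{J}{4} \iint \psi \, \partial_s^2 F \, ds \, dr.
\end{equation}
Since $g$ is positive at large heights, this extends to all continuous $\psi$ with compact support in $\R \times (0, \infty)$.

Now apply \eqref{mild} to $Z$ at $t = \lfloor rT \rfloor$ and $y \in [0, L)$, and divide by $N^2 = T^{1/2} N^{\alpha}$. The noise is negligible by Corollary \ref{compact}. In the source, the times $u < \eps T$ and $u > t - \eps T$ contribute $O(\eps^{1/2})$. The sites $|z| > RN$ contribute $O(R^{\alpha - 1})$, since $\sum_{|z| > RN} \chi \zeta^{\alpha - 1} \le \mu (RN)^{\alpha - 1}$. In the remaining region, $1 - \zeta g = (c + o(1)) \zeta^{\alpha} g$, and the kernel is $(1 + o(1)) L \phi_{J(t - u)}(0)$. Using \eqref{measure}, and then letting $\eps \to 0$ and $R \to \infty$, we obtain
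\[
\mathfrak{m}(r)^2 = cJ \int_0^r \frac{du}{\sqrt{2\pi J (r - u)}} \int_{\R} F(s, u)^{\alpha} \, \partial_s^2 F(s, u) \, ds = c \sqrt{\frac{J}{2\pi}} \, \mathrm{B} \Big( \frac{1}{2}, 1 - \frac{\alpha}{2} \Big) \int_0^r \frac{\mathfrak{m}(u)^{\alpha} \, du}{\sqrt{r - u}},
\]
where we substituted $s = \mathfrak{m}(u) \tan \theta$.

Let $H_+$ and $H_-$ be the supremum and infimum of $r^{-\kappa} \mathfrak{m}(r)$. Both lie in $(0, \infty)$. Since $\alpha \kappa + 1/2 = 2\kappa$, the equation gives $H_+^2 \le H^{2 - \alpha} H_+^{\alpha}$ and $H_-^2 \ge H^{2 - \alpha} H_-^{\alpha}$. Hence $H_+ \le H \le H_-$, so $\mathfrak{m}(r) = H r^{\kappa}$.
\end{proof}

\subsection{The Diffusive Regime}
\label{Diffusive}

\begin{proof}[Proof of part 3 of Theorem \ref{phases}]
Here $N = T^{1/2}$. Let $\Phi$ be a primitive of $x^{\beta}$ on $(0, \infty)$, and set $U = \Phi(\zeta / N)$. While $\zeta / N$ stays in a compact subset of $(0, \infty)$, Taylor expansion and \eqref{probabilities} give
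\[
\cD U = - \frac{2 \chi g}{N} \Phi' + \frac{4\chi - J}{2N^2} \Phi'' + O(N^{-3}) + \frac{b \xi}{N} = - \frac{J \beta}{2N^2} \Big( \frac{\zeta}{N} \Big)^{\beta - 1} + o(N^{-2}) + \frac{b \xi}{N}.
\]
Here $b$ is bounded and $\cF_t$-measurable, and the terms containing $\chi$ cancel because $\zeta g(\zeta) \to \beta$. Almost surely, for large $T$, the ratio $\zeta / N$ does stay in a deterministic compact set on the support of $\psi$. So \eqref{weak} and \eqref{azuma} show that each limit point satisfies
\[
\partial_r \Phi(F) = \frac{J}{2} \big( \partial_s^2 \Phi(F) - \beta F^{\beta - 1} \big)
\]
in the sense of distributions on $r > 0$. The last term is locally bounded and is a smooth function of $\Phi(F)$. By interior regularity for the heat equation, $F$ is smooth for $r > 0$, and
\begin{equation}
\label{pde}
\partial_r F = \frac{J}{2} \Big( \partial_s^2 F - \beta \, \frac{1 - (\partial_s F)^2}{F} \Big).
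\end{equation}

We claim that \eqref{pde} has at most one smooth solution that is $1$-Lipschitz in $s$ and satisfies \eqref{class} for some positive $\delta$ and $C$. Let $F$ and $G$ be two such solutions, and set $D(s, r) = F(s, r) - G(s, r + \eps)$. This function is continuous, bounded on bounded time intervals, and nonpositive at $r = 0$. Where $D > 0$, both $F(s, r)$ and $G(s, r + \eps)$ are at least $\delta \sqrt{\eps}$. So there
\[
\partial_r D - \frac{J}{2} \partial_s^2 D \le C_{\eps} \big( |\partial_s D| + D \big).
\]
It follows that, for any $\eps' > 0$, the function
\[
e^{-(C_{\eps} + 1) r} D - \eps' \big( \sqrt{1 + s^2} + (C_{\eps} + J) r \big)
\]
cannot have a positive maximum on a strip $\R \times [0, R]$. Thus $D \le 0$. Letting $\eps \to 0$ gives $F \le G$, and the claim follows by symmetry.

Hence the whole family converges almost surely to this solution $F$. By uniqueness, $F$ is invariant under diffusive scaling, so $F(s, r) = \sqrt{Jr} F_{\beta}(s / \sqrt{Jr})$ for some $F_{\beta}$. Equation \eqref{pde} becomes \eqref{ode}, and \eqref{class} gives the stated bounds. Conversely, any function with the properties listed for $F_{\beta}$ yields a solution of \eqref{pde} in the above class. So $F_{\beta}$ is unique.
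\end{proof}

\end{document}
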